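# Sharp quantitative forms of the Bergsma–Dassios independence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sign covariance τ\* is now known to be nonnegative for every bivariate law and to vanish only under independence. We determine how small it can be under dependence, in two senses. First, the optimal universal constant in the comparison with the Blum–Kiefer–Rosenblatt functional is 4; the best previous value was 8/3. Second, the infimum of τ\* over all laws at Kolmogorov distance at least δ from the product of their margins is asymptotic to $32z^3\delta^3/\log^2(1/\delta)$ as $\delta\to0$, where $z\tanh z=1$.

## 1. Introduction

Let $(X_i,Y_i)$ be independent copies of a pair $(X,Y)$ of real random variables. Bergsma and Dassios [1] defined
$$\tau^*=\mathbb E\,a(X_1,X_2,X_3,X_4)\,a(Y_1,Y_2,Y_3,Y_4),$$
where $a(t_1,t_2,t_3,t_4)=\operatorname{sign}(|t_1-t_2|+|t_3-t_4|-|t_1-t_3|-|t_2-t_4|)$. Write $\Delta(x,y)=F(x,y)-F_X(x)F_Y(y)$ and
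$$\kappa=\sup_{x,y}|\Delta(x,y)|\in[0,\tfrac14],\qquad R=\int\Delta^2\,dF_X\,dF_Y,\qquad D=\int\Delta^2\,dF .$$
Here $R$ is the Blum–Kiefer–Rosenblatt functional and $D$ is Hoeffding's functional. Independence is equivalent to $\kappa=0$.

Using either $<$ or $\le$ in each coordinate gives four versions of $\Delta$. Let $R_\Sigma$ and $D_\Sigma$ be the sums of the four resulting versions of $R$ and of $D$.

### Previous results

* Bergsma and Dassios [1, Theorem 1] proved that $\tau^*\ge0$, with equality exactly under independence, for discrete laws, absolutely continuous laws and their mixtures. They conjectured this for all laws.
* Drton, Han and Shi [4] proved it for all laws with continuous margins. For these laws,
$$\tau^*=12D+24R. \tag{1}$$
See [4, eq. (6.1)] and [6, Remark 1]. The combination goes back to Yanagimoto [7].
* Grünewald and Huang [5] proved the full conjecture, with the bound $\tau^*\ge2R$.
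* Bergsma and Dassios [2] gave another proof, extended (1) to laws with ties, and obtained $\tau^*\ge\frac83R_\Sigma+\frac43D_\Sigma$. This gives $\tau^*\ge\frac83R$, the best previous universal comparison with $R$. They do not assert that $8/3$ is optimal.

For continuous margins, Lipschitz continuity of copulas gives $R\ge\kappa^4/3$, and so $\tau^*\ge8\kappa^4$. I know of no earlier bound with a better order in $\kappa$.

### New results

**Theorem 1.** *For every law on $\mathbb R^2$,*
$$\tau^*\ge4R_\Sigma\ge4R .$$
*The first inequality is an equality for every $2\times2$ table. The constant 4 cannot be increased even in $\tau^*\ge4R$.*

Throughout, $z=1.19967\ldots$ is the positive root of $z\tanh z=1$, and logarithms are natural.

**Theorem 2.**

*(a) Every dependent law on $\mathbb R^2$ satisfies*
$$\tau^*\ge\frac{\kappa^3}{\log^2(1/\kappa)}.$$

*(b) As $\delta\to0$,*
$$\inf\{\tau^*:\kappa\ge\delta\}=\bigl(32z^3+o(1)\bigr)\frac{\delta^3}{\log^2(1/\delta)},\qquad 32z^3=55.25\ldots$$
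*This holds whether the infimum is over all laws or only over laws with continuous margins.*

*(c) Over laws with continuous margins,*
$$\inf\{R:\kappa\ge\delta\}=\bigl(\tfrac43z^3+o(1)\bigr)\frac{\delta^3}{\log^2(1/\delta)}.$$

Part (a) contains the theorem of [1] and its extension to all laws. Part (b) determines the exponent, the power of the logarithm and the leading constant.

There is also a consequence for quasirandom permutations. For a permuton, that is, a law on $[0,1]^2$ with uniform margins, the densities of the patterns 1234, 1243, 2134, 2143, 3412, 3421, 4312, 4321 sum to $\frac13+\tau^*$ [1, Section 2]. The sum equals $\frac13$ only for the uniform permuton [3, 4]. The largest discrepancy from Lebesgue measure over all axis-parallel rectangles lies between $\kappa$ and $4\kappa$. By Theorem 2, a pattern sum of at most $\frac13+\varepsilon$ therefore forces discrepancy $O(\varepsilon^{1/3}\log^{2/3}(1/\varepsilon))$, and this order is optimal.

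Section 2 proves Theorem 1. Sections 3–5 prove the lower bounds in Theorem 2, and Section 6 gives the matching construction. The only substantial result quoted without proof is (1), which is used only in Section 6.

## 2. Proof of Theorem 1

### 2.1 Reduction to finite tables

Let $\varphi_k(t)$ be $\lceil2^kt\rceil$ truncated to $[-k2^k,k2^k]$. For any finite list of reals and all large $k$, applying $\varphi_k$ preserves all strict inequalities and all ties.

Both $\tau^*$ and $R_\Sigma$ are expectations of bounded functions of the coordinatewise order relations among at most six observations. By dominated convergence, their values for $(\varphi_k(X),\varphi_k(Y))$ converge to their values for $(X,Y)$. The corresponding values of $\kappa$ are maxima of $|\Delta|$ over increasing dyadic grids. They increase to $\kappa(X,Y)$ by right continuity.

It therefore suffices to prove all our lower bounds on $\tau^*$ for finite tables. Let $X\in\{1,\dots,m\}$ and $Y\in\{1,\dots,n\}$ have positive marginal probabilities $p_i$ and $q_j$. Put
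$$l_i=\mathbb P(X<i),\qquad r_i=\mathbb P(X>i),\qquad \Delta_i=(\Delta(i,j))_{j=0}^n .$$
Thus $\Delta_0=\Delta_m=0$.

### 2.2 A formula for τ\*

For a probability vector $w=(w_1,\dots,w_n)$, write $w_{<j}$, $w_{>j}$ and so on for its partial sums. For $h=(h_0,\dots,h_n)$ with $h_0=h_n=0$, define
$$K_w(h)=\sum_{j=1}^nh_j^2-\sum_{j=1}^n(w_{>j}h_{j-1}+w_{<j}h_j)^2. \tag{2}$$
Substitute $\sum_jh_j^2=\sum_j(w_{\ge j}h_{j-1}^2+w_{\le j}h_j^2)$ and use $w_{<j}+w_j+w_{>j}=1$. This gives
$$K_w(h)=\sum_{j=1}^n\Bigl[w_j(1+w_{>j})h_{j-1}^2+w_j(1+w_{<j})h_j^2+w_{<j}w_{>j}(h_j-h_{j-1})^2\Bigr]. \tag{3}$$

Identity (3) and the next lemma are from [2]. The underlying inclusion–exclusion also appears in [5]. We include a proof for completeness.

**Lemma 3.** *Let $\pi_i$ be the law of $Y$ given $X\ne i$. Then*
$$\frac{\tau^*}4=\sum_{i=1}^{m-1}K_q(\Delta_i)-\sum_{i=2}^{m-1}K_{\pi_i}(r_i\Delta_{i-1}+l_i\Delta_i).$$

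*Proof.* As noted in [1],
$$a(t)=\mathbf 1\{t_1,t_3<t_2,t_4\}+\mathbf 1\{t_1,t_3>t_2,t_4\}-\mathbf 1\{t_1,t_2<t_3,t_4\}-\mathbf 1\{t_1,t_2>t_3,t_4\}.$$
Call $(\{\le i\},\{>i\})$ a *cut* and $(\{<i\},\{>i\})$ a *gap*. Let $\sum^{\pm}$ denote the sum over cuts minus the sum over gaps. Two strictly separated pairs of integers are separated by exactly one more cut than gap. Hence
$$a(t)=\sum\nolimits^{\pm}_{(S,S')}\omega_{S,S'}(t_1,t_4)\,\omega_{S,S'}(t_3,t_2),\qquad \omega_{S,S'}=\mathbf 1_{S\times S'}-\mathbf 1_{S'\times S}.$$
Apply this in both coordinates and take expectations. We obtain $\tau^*/4=\sum^\pm\Phi(S,S')$, where
$$\Phi(S,S')=\sum\nolimits^\pm_{(U,U')}\bigl[\mathbb P(S\times U)\mathbb P(S'\times U')-\mathbb P(S\times U')\mathbb P(S'\times U)\bigr]^2 .$$

Fix $S$ and $S'$, both nonempty. Let $\xi_j=\mathbb P(X\in S,Y=j)$ and $\zeta_j=\mathbb P(X\in S',Y=j)$, with totals $|\xi|$ and $|\zeta|$. For the cut at $j$, the bracket equals
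$$h_j=|\zeta|\xi_{\le j}-|\xi|\zeta_{\le j}=|\xi|\zeta_{>j}-|\zeta|\xi_{>j}.$$
For the gap at $j$, it equals $e_j=\xi_{<j}\zeta_{>j}-\xi_{>j}\zeta_{<j}$. Direct substitution gives
$$\xi_{>j}h_{j-1}+\xi_{<j}h_j=|\xi|e_j,\qquad \zeta_{>j}h_{j-1}+\zeta_{<j}h_j=|\zeta|e_j .$$
Adding these shows that $\Phi(S,S')=K_w(h)$, with $w=(\xi+\zeta)/(|\xi|+|\zeta|)$.

If $(S,S')$ is the cut at $i$, then $w=q$ and $h=\Delta_i$. If it is the gap at $i$, then $w=\pi_i$ and $h=r_i\Delta_{i-1}+l_i\Delta_i$. ∎

### 2.3 Concavity and convexity

The new step uses both arguments of $K$. By (2), $K_w(h)$ is *concave in $w$*. By (3), it is nonnegative and *convex in $h$*.

**Proposition 4.** *For every finite table,*
$$\tau^*\ge4\sum_{i=1}^mp_i\bigl[K_q(\Delta_{i-1})+K_q(\Delta_i)\bigr].$$

*Proof.* Let $1<i<m$. The law $q$ is a mixture of $\pi_i$, with weight $l_i+r_i$, and the law of $Y$ given $X=i$. Concavity and nonnegativity give $K_q(h)\ge(l_i+r_i)K_{\pi_i}(h)$ for every $h$. Homogeneity and convexity in $h$ then give
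$$K_{\pi_i}(r_i\Delta_{i-1}+l_i\Delta_i)\le(l_i+r_i)K_q\Bigl(\frac{r_i\Delta_{i-1}+l_i\Delta_i}{l_i+r_i}\Bigr)\le r_iK_q(\Delta_{i-1})+l_iK_q(\Delta_i).$$
Insert this in Lemma 3 and use
$$\sum_{i=1}^{m-1}K_q(\Delta_i)=\sum_{i=1}^m\bigl[(p_i+r_i)K_q(\Delta_{i-1})+(p_i+l_i)K_q(\Delta_i)\bigr].\qquad∎$$

*Proof of Theorem 1.* By (3), $K_q(h)\ge\sum_jq_j(h_{j-1}^2+h_j^2)$. Proposition 4 therefore gives $\tau^*\ge4R_\Sigma$.

For a $2\times2$ table,
$$\tau^*=4\Delta(1,1)^2,\qquad R_\Sigma=\Delta(1,1)^2,\qquad R=p_1q_1\Delta(1,1)^2.$$
Taking $X=Y$ and $p_1\uparrow1$ gives $\tau^*/R\to4$. ∎

## 3. From tables to uniform margins

For a law $\mu$ on $[0,1]^2$ with uniform margins, put
$$d(u,v)=\mu([0,u]\times[0,v])-uv .$$
Given a finite table, divide $[0,1]$ into consecutive intervals $I_i$ of lengths $p_i$, and also into intervals $J_j$ of lengths $q_j$. Let $\mu$ spread the mass $\mathbb P(X=i,Y=j)$ uniformly over $I_i\times J_j$. Then $d$ is the bilinear interpolation of the values $\Delta(i,j)$, so $\max|d|=\kappa$.

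Identify a continuous function that is affine on each $J_j$ with its vector of endpoint values. Proposition 4 and convexity of $K_q$ give
$$\tau^*\ge8\int_0^1K_q(d(u,\cdot))\,du. \tag{4}$$

The next lemma gives the factor 2 globally and almost 3 near any chosen point. The local gain is needed to obtain the sharp constant when there are ties.

**Lemma 5.** *Let $h$ be continuous and affine on each $J_j$, with $h(0)=h(1)=0$. Then $K_q(h)\ge2\int_0^1h^2$.*

*Moreover, let $\varepsilon,v_0\in(0,1)$, and put $b=\min(v_0,1-v_0)$, $\eta=\varepsilon^2/12$ and $W=[v_0-\eta b,v_0+\eta b]$. Then*
$$(1+\varepsilon)K_q(h)\ge\int_0^1(2+\mathbf 1_W)h^2 .$$

*Proof.* Consider one interval $J=[l,1-r]$ of length $w$, with endpoint values $h_-$ and $h_+$. Its summand in (3) is
$$K_J=w(h_-^2+h_+^2)+N_J,\qquad N_J=w(rh_-^2+lh_+^2)+lr(h_+-h_-)^2 .$$
By convexity, $K_J\ge2\int_Jh^2+N_J$. This proves the first claim, and handles intervals disjoint from $W$ in the second. Put $\theta=\varepsilon/6$ and suppose that $J$ meets $W$.

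If $w\ge\theta b$, then
$$\int_{J\cap W}h^2\le2\eta b\max(h_-^2,h_+^2)\le(2\eta/\theta)K_J=\varepsilon K_J .$$

If $w<\theta b$, then $l,r\ge(1-\eta-\theta)b\ge b/2$. Hence
$$lr\ge b(l+r)/4\ge w(l+r)/(4\theta).$$
Put $g=(rh_-+lh_+)/(l+r)$ and $e=h_+-h_-$. Since $l+r\ge1-\theta$, we get $N_J\ge w(1-\theta)\bigl(g^2+e^2/(4\theta)\bigr)$. On $J$ we have $|h|\le|g|+|e|$. By Cauchy–Schwarz,
$$\int_Jh^2\le w(1+4\theta)\Bigl(g^2+\frac{e^2}{4\theta}\Bigr)\le\frac{1+4\theta}{1-\theta}N_J\le(1+\varepsilon)N_J .$$

In both cases $(1+\varepsilon)K_J\ge\int_J(2+\mathbf 1_W)h^2$. Sum over $J$. ∎

Together with (4), this gives
$$\tau^*\ge16\iint d^2,\qquad (1+\varepsilon)\tau^*\ge8\iint\bigl(2+\mathbf 1_W(v)\bigr)d(u,v)^2\,du\,dv. \tag{5}$$

## 4. The extremal profile and its dual function

Put
$$\alpha=z-1,\qquad\beta=z+1,\qquad T=[-\beta,\alpha].$$
The equation $z\tanh z=1$ says that $\log(\beta/\alpha)=2z=\alpha+\beta$. We may therefore define
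$$B=\alpha+\log\alpha=-\beta+\log\beta=-1.411\ldots$$
For $t\ne0$, let
$$f(t)=(B-t-\log|t|)\,\mathbf 1_T(t).$$
This function vanishes at both endpoints of $T$, and $tf'(t)=-(1+t)$ inside $T$.

Write $\langle g\rangle=\int_Tg(t)\,dt$. For integers $k\ge0$ and $j\ge1$, integration by parts gives
$$(k+1)\langle t^kf^j\rangle=j\langle(1+t)t^kf^{j-1}\rangle .$$
As $t$ ranges over $T$, $1+t$ ranges over $[-z,z]$. We obtain in turn
$$\langle f\rangle=0,\quad\langle tf\rangle=\tfrac13z^3,\quad\langle t^2f\rangle=-\tfrac49z^3,\quad\langle f^2\rangle=\tfrac23z^3,\quad\langle tf^2\rangle=-\tfrac19z^3,\quad\langle f^3\rangle=\tfrac53z^3. \tag{6}$$

For real $t$, put
$$Q(t)=\int_0^tf(s)\,ds,\qquad V_0(t)=\int_0^t\frac{Q(s)}s\,ds .$$
On $T$, we have $Q=tf+t+t^2/2$ and $V_0=Q+t+t^2/4$. At the endpoints of $T$ and outside $T$, $Q$ equals $c:=(z^2-1)/2$. Define
$$V(t)=V_0(t)-c\log|t|+C_\pm\qquad(\pm t>0),$$
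with the constants chosen so that $V(\alpha)=V(-\beta)=0$. Then
$$C_--C_+=(\alpha+\beta)+\frac{\alpha^2-\beta^2}4+c\log\frac\beta\alpha=z^3 .$$
So, for a constant $C$,
$$V(t)=V_0(t)-c\log|t|+C-\tfrac12z^3\operatorname{sign}t. \tag{7}$$

**Lemma 6.** *The function $V$ is nonnegative and vanishes outside $T$. For $0<A\le1/\beta$,*
$$\iint_{[-1,1]^2}f(xy/A)^2\,dx\,dy\le\tfrac43z^3A\bigl(\log(1/A)+4\bigr),$$
$$\iint_{[-1,1]^2}V(xy/A)\,dx\,dy\le\tfrac23z^3A\bigl(\log(1/A)+4\bigr).$$

*Proof.* We have $tV'=Q-c=\int_{-\beta}^tf$, so $V$ vanishes outside $T$.

The function $f$ decreases from 0 on $[-\beta,-1]$, increases to $+\infty$ on $[-1,0)$, and is positive on $(0,\alpha)$. It thus changes sign once, from negative to positive. Since $\langle f\rangle=0$, it follows that $tV'\le0$. Together with $V(\alpha)=V(-\beta)=0$, this gives $V\ge0$.

Let $\ell(t)=\log(1/|t|)$, which equals $f+t-B$ on $T$. For $g\ge0$ supported in $T$,
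$$\iint_{[-1,1]^2}g(xy/A)\,dx\,dy=2\int_{-1}^1g(s/A)\ell(s)\,ds=2A\bigl(\langle g\rangle\log(1/A)+\langle g\ell\rangle\bigr).$$
By (6), $\langle f^2\ell\rangle=\frac23z^3(\frac73-B)$. Integrating by parts twice,
$$\langle V\rangle=-\langle Q-c\rangle=\langle tf\rangle=\tfrac13z^3,$$
$$\langle V\ell\rangle=-\langle(Q-c)(\ell+1)\rangle=\langle tf(\ell+2)\rangle=\tfrac13z^3(\tfrac13-B).$$
Both claimed bounds follow because $\frac73-B<4$. ∎

## 5. The lower bounds in Theorem 2

**Lemma 7.** *Let $\mu$ be any law on $[0,1]^2$ with uniform margins. Fix $(u_0,v_0)\in[0,1]^2$, and write $x=u-u_0$ and $y=v-v_0$. For every $A>0$,*
$$2z^3d(u_0,v_0)\le\frac1A\iint_{[0,1]^2}f(xy/A)\,d(u,v)\,du\,dv+\iint_{[0,1]^2}V(xy/A)\,du\,dv .$$

*Proof.* Let $\nu$ be $\mu$ minus Lebesgue measure. We integrate (7), at $t=xy/A$, against $\nu$.

Both measures have uniform margins. Hence the set $\{xy=0\}$ is null, $\log|x|$ and $\log|y|$ are integrable, and $\nu$ annihilates integrable functions of one coordinate. The logarithmic and constant terms therefore contribute zero. For the same reason,
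$$\int\operatorname{sign}(xy)\,d\nu=4d(u_0,v_0),\qquad\nu\bigl((u,1]\times(v,1]\bigr)=d(u,v).$$

By the definition of $V_0$,
$$V_0(xy/A)=\frac1A\int_0^x\!\!\int_0^yf(st/A)\,dt\,ds .$$
Write the oriented integrals using the factors $\mathbf 1\{s<x\}-\mathbf 1\{s<0\}$ and $\mathbf 1\{t<y\}-\mathbf 1\{t<0\}$. Since $f(st/A)$ is locally integrable, Fubini's theorem applies, and only the product $\mathbf 1\{s<x\}\mathbf 1\{t<y\}$ survives integration against $\nu$. Altogether,
$$\int V(xy/A)\,d\nu=\frac1A\iint f(xy/A)\,d(u,v)\,du\,dv-2z^3d(u_0,v_0).$$
Since $V\ge0$ and $\mu\ge0$, the left side is at least $-\iint V(xy/A)\,du\,dv$. ∎

Now suppose that $\kappa=\max|d|>0$. Reversing the second coordinate changes the sign of $d$ and preserves $\tau^*$, so we may choose $(u_0,v_0)$ with $d(u_0,v_0)=\kappa$. Let $\Lambda\ge1$ satisfy
$$\Lambda\ge\log(\Lambda/\kappa)+4, \tag{8}$$
and take $A=\kappa/\Lambda\le\frac14$. Abbreviate $f_A=f(xy/A)$.

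By (8), the two integrals in Lemma 6 are at most $\frac43z^3\kappa$ and $\frac23z^3\kappa$ respectively. Lemma 7 gives
$$\iint f_A\,d(u,v)\,du\,dv\ge\frac43z^3\frac{\kappa^2}\Lambda. \tag{9}$$
By Cauchy–Schwarz,
$$\iint d^2\ge\frac43z^3\frac{\kappa^3}{\Lambda^2}. \tag{10}$$
Put $L=\log(1/\kappa)\ge\log4$.

**Part (a).** The choice $\Lambda=6L$ satisfies (8), since $5L-\log(6L)>4$ for $L\ge\log4$. For finite tables, (5) and (10) give
$$\tau^*\ge\frac{16z^3}{27}\,\frac{\kappa^3}{L^2}\ge\frac{\kappa^3}{L^2},$$
because $z^3>1.72>27/16$. Section 2.1 extends this to all laws.

**Lower bound in (c).** For small $\kappa$, the choice $\Lambda=L+\log L+5$ satisfies (8), and $\Lambda\sim L$. If the margins are continuous, take $\mu$ to be the law of $(F_X(X),F_Y(Y))$. Then $R=\iint d^2$, so (10) gives $R\ge(\frac43z^3-o(1))\kappa^3/L^2$ as $\kappa\to0$.

**Lower bound in (b).** Take a finite table and the same $\Lambda\sim L$. Fix $\varepsilon\in(0,1)$, and let $b,\eta,W$ be as in Lemma 5 for the point $v_0$. Put $\rho=2+\mathbf 1_W$. We bound $\iint f_A^2/\rho(v)$.

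The function $H(y)=\int_{-1}^1f(xy/A)^2\,dx$ is even and satisfies $H(y)\le A\langle f^2\rangle/|y|$. For $y>0$, consider the sum of $1/\rho$ over those of the two points $v_0\pm y$ that lie in $[0,1]$. This sum is

* $\frac23$ if $y\le\eta b$;
* $1$ if $\eta b<y\le b$;
* at most $\frac12$ if $y>b$, since at most one point remains.

It follows that
$$\iint_{[0,1]^2}\frac{f_A^2}{\rho(v)}\,du\,dv\le\frac13\int_{-1}^1H+\frac13\int_{\eta b}^bH\le\frac49z^3\kappa\Bigl(1+\frac{\log(1/\eta)}{2\Lambda}\Bigr).$$
Apply Cauchy–Schwarz with weight $\rho$ to (9), and use the second inequality in (5). This yields
$$(1+\varepsilon)\tau^*\ge32z^3\frac{\kappa^3}{\Lambda^2}\Bigl(1+\frac{\log(1/\eta)}{2\Lambda}\Bigr)^{-1}.$$
Here $\eta$ depends only on $\varepsilon$, which is arbitrary. Thus $\tau^*\ge(32z^3-o(1))\kappa^3/L^2$ as $\kappa\to0$, uniformly over finite tables. By Section 2.1, the same holds uniformly over all laws.

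To pass to the infima over $\kappa\ge\delta$, note that $\kappa^3/\log^2(1/\kappa)$ is increasing. Also, when $\kappa$ is bounded away from zero, so is $\tau^*$ by (a). For continuous margins, so is $R$, by (10) with $\Lambda=6L$. This proves the lower bounds in (b) and (c).

## 6. The matching construction

The equality cases in Section 5 suggest a law whose function $\Delta$ is proportional to $f(xy/A)$. Such a law would remove the mass between two hyperbolas and place it on their branches. Since $f$ is singular at 0, we truncate this profile, taking care that the measure stays nonnegative.

### 6.1 Building blocks

Let $\psi(t)=B-t$ on $T$, and $\psi(t)=\log|t|$ outside $T$. This function is Lipschitz, and $\psi(t)=f(t)+\log|t|$ for $t\ne0$. For $r>0$, define
$$G_r(x,y)=\psi(xy)-\log|x|\qquad(|x|\ge r).$$
Extend $G_r$ to $|x|<r$ by linear interpolation in $x$. Then $G_r$ is locally Lipschitz and satisfies
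$$G_r(0,0)=B-\log r,\qquad G_r(x,y)=\log|y|\quad\text{for }|y|\ge\beta/r .$$
Its derivative in $x$ is
$$\partial_xG_r=\begin{cases}-(y+1/x)\,\mathbf 1_T(xy),&|x|>r,\\[2pt] \bigl(\psi(ry)-\psi(-ry)\bigr)/(2r),&|x|<r.\end{cases}$$
For $|x|>r$, this has an upward jump of size $z/|x|$ as $y$ increases through either $\alpha/x$ or $-\beta/x$. Define the positive measure
$$\sigma(dx,dy)=\frac z{|x|}\,dx\,\bigl(\delta_{\alpha/x}+\delta_{-\beta/x}\bigr)(dy),$$
where $\delta_t$ denotes the unit mass at $t$. The mixed derivative of $G_r$ is then the measure
$$\partial_x\partial_yG_r=g_r\,dx\,dy+\mathbf 1\{|x|>r\}\,\sigma .$$
Here $g_r=-\mathbf 1_T(xy)$ for $|x|>r$. For $|x|<r$,
$$g_r=\begin{cases}-1,&r|y|<\alpha,\\ \frac12\bigl(\frac1{r|y|}-1\bigr),&\alpha<r|y|<\beta,\\ 0,&r|y|>\beta.\end{cases}$$
Since $\alpha>1/7$, almost everywhere
$$-1\le g_r\le3\cdot\mathbf 1\{\alpha<r|y|<\beta\}. \tag{11}$$

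### 6.2 The law

Fix an integer $M\ge1$, and put $r_j=e^{-3j}$ for $0\le j<M$. For $0<s<e^{-3M}$, let
$$\Gamma=G_s-\frac1M\sum_{j=0}^{M-1}G_{r_j}.$$
This function vanishes on the boundary of, and outside, the rectangle
$$\Omega=[-1,1]\times[-\beta/s,\beta/s].$$
Also $\Gamma(0,0)=\log(1/s)-\frac32(M-1)$.

The sets $\{\alpha<r_j|y|<\beta\}$ are disjoint, because $\beta/\alpha=e^{2z}<e^3$. By (11), the absolutely continuous part of $\partial_x\partial_y\Gamma$ has density between $-1-3/M$ and $4$. Its singular part is $\chi(x)\sigma$, where
$$\chi(x)=\mathbf 1\{|x|>s\}-\frac1M\sum_j\mathbf 1\{|x|>r_j\}\in[0,1].$$
Put $\gamma=M/(M+3)$. Then
$$\mathfrak m=dx\,dy+\gamma\,\partial_x\partial_y\Gamma$$
is a nonnegative measure on $\Omega$, and its absolutely continuous part has density at most 5.

Let $A=1/|\Omega|=s/(4\beta)$. Since $\Gamma$ vanishes on $\partial\Omega$, the measure $A\mathfrak m$ is a probability law with uniform margins on the sides of $\Omega$. For this law $\Delta=A\gamma\Gamma$, so
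$$\kappa\ge\delta(s):=A\gamma\,\Gamma(0,0),\qquad R=A^3\gamma^2\int_\Omega\Gamma^2\,dx\,dy,\qquad D=A^3\gamma^2\int_\Omega\Gamma^2\,d\mathfrak m. \tag{12}$$

### 6.3 Estimating R and D

Put $N=\beta e^{3M}$. When $|y|>N$, every $G_{r_j}$ equals $\log|y|$. Split $\Omega$ into three regions.

**Region 1: $|x|>s$ and $|y|>N$.** Here $\Gamma=f(xy)$. The Lebesgue integral of $\Gamma^2$ is at most
$$\int_{s<|x|<1}\frac{\langle f^2\rangle}{|x|}\,dx=\tfrac43z^3\log(1/s).$$
In this region $\Gamma$ vanishes on the hyperbolas carrying $\sigma$, and $\mathfrak m$ has density $1-\gamma$ wherever $\Gamma\ne0$. The $\mathfrak m$-integral of $\Gamma^2$ is therefore at most $(1-\gamma)\frac43z^3\log(1/s)$.

**Region 2: $|x|\le s$ and $|y|>N$.** Here $\Gamma$ is a convex combination of $f(sy)$ and $f(-sy)$. The Lebesgue integral of $\Gamma^2$ is at most $4\langle f^2\rangle$. The measure $\mathfrak m$ has no singular part here, so both integrals are $O(1)$.

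**Region 3: $|y|\le N$.** Since $\psi$ is bounded on $[-N,N]$, we have $|\Gamma|\le C_M+\log(1/|x|)$, with $C_M$ independent of $s$. This bound is square integrable over the region. The restriction of $\sigma$ to the region is a finite measure that does not depend on $s$ and is carried by $\alpha/N\le|x|\le1$. So both integrals are $O_M(1)$.

Now let $s\to0$ with $M$ fixed. We have $\delta(s)\sim A\gamma\log(1/s)$ and $\log(1/\delta(s))\sim\log(1/s)$. Writing $\delta=\delta(s)$, we obtain from (12)
$$\limsup_{s\to0}\frac{R\log^2(1/\delta)}{\delta^3}\le\frac{4z^3}{3\gamma},\qquad\limsup_{s\to0}\frac{D\log^2(1/\delta)}{\delta^3}\le\frac{4z^3(1-\gamma)}{3\gamma}.$$
The margins are continuous, so (1) gives
$$\limsup_{s\to0}\frac{\tau^*\log^2(1/\delta)}{\delta^3}\le\frac{32z^3+16z^3(1-\gamma)}\gamma .$$

For small $s$, the function $\delta(s)$ is continuous and increasing, and it tends to zero with $s$. It therefore takes every sufficiently small positive value. Letting $M\to\infty$, so that $\gamma\to1$, proves the upper bounds in (b) and (c). This completes the proof of Theorem 2. ∎
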